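\documentclass[a4paper]{amsart}
\usepackage{amssymb,stmaryrd,longtable}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\MSL}{\mathbf{MSL}}
\newcommand{\MSpe}{{\MSp[\eta^{-1}]}}
\newcommand{\MSLe}{{\MSL[\eta^{-1}]}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}^{\eta}}
\newcommand{\Pell}{\mathcal{P}}
\newcommand{\Pelln}{\widetilde{\mathcal{P}}}
\newcommand{\Rfr}{\mathcal{R}_{\mathrm{fr}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
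\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[On formal Pell laws]{On Formal Pell Laws and $\eta$-periodic Symplectic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove integral analogues of the theorems of Lazard and Quillen for $\Sp$-orientations in $\SH(k)[\eta^{-1}]$. Huang showed that formal ternary laws describe $(\MSpe)_*$ after inverting $2$ when $W(k)\cong\ZZ$, and left open the secondary power series needed at $2$. We identify these series and their relations: they form a group law on a curve $p(p+vx)=P(x^2)$, which we call a formal Pell law. The ring $\Pell$ classifying framed Pell laws is defined without saturating any relations, and it is polynomial over $\ZZ$. For every field or Dedekind domain $k$ containing $1/2$ there is a canonical isomorphism $W(k)\otimes\Pell\cong(\MSpe)_*$. It extends to Hopf algebroids, gives explicit polynomial generators of $(\MSpe)_*$ and $(\MSLe)_*$, and yields an exact functor theorem that includes the prime $2$. We also show that the Walter ring of formal ternary laws is not polynomial.
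\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By the theorems of Lazard \cite{Laz} and Quillen \cite{Qui}, the ring $L$ classifying formal group laws is polynomial and coincides with the complex cobordism ring. We prove analogues of both statements, with integral coefficients, for $\Sp$-orientations in $\eta$-periodic motivic homotopy theory.

Panin and Walter constructed Borel classes and the cobordism spectra $\MSp$ and $\MSL$ \cite{PW1,PW2}. The Borel classes of a tensor product of three rank-$2$ symplectic bundles form the \emph{geometric formal ternary law} (GFTL) of an orientation. This invariant goes back to Walter; it was computed in examples in \cite{DF,FH} and axiomatized in \cite{CDFH}. Its topological predecessors are Buchstaber's two-valued formal groups \cite{Buc} and the symplectic formal systems of Toda and Kozima \cite{TK}.

After inverting the Hopf map $\eta$, the coefficient rings of $\MSp$ and $\MSL$ are polynomial over the Witt ring $W(k)$, by work of Bachmann and Hopkins \cite{BH,Bac}. The closest result to a modular description of these rings is due to Huang \cite{Hua}. He adds a \emph{framed involution} to the notion of formal ternary law (FTL), and defines a universal Walter ring $\W$ by $2$-saturating the resulting relations. He proves that $\W[1/2]\cong L[1/2]$. When $W(k)\cong\ZZ$, he also proves that the classifying map
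\[
	\phi:\W\to(\MSpe)_*
\]
is injective and becomes bijective after inverting $2$. It is not surjective, and the secondary power series that should account for the difference are left open in \emph{loc.\ cit.}

To find them, suppose first that $2$ is invertible. An FTL with trivial frame then comes from an odd formal group law $\mu$ with invariant differential $dx/\omega(x)$. We write these in the shape of Euler's addition theorem:
\begin{gather*}
	\omega(x)^2=P(x^2)+\tfrac14\Delta x^2,\\
	\mu(x,y)=\Gamma(x^2,y^2)\bigl(x\omega(y)+y\omega(x)\bigr)+H(x^2,y^2)\bigl(x\omega(y)-y\omega(x)\bigr).
\end{gather*}
In cobordism, $\mu$ and $\omega$ have denominators, but $\Delta,P,\Gamma,H$ turn out to be integral. The group axioms also lose their denominators when they are written on the curve
\[
	p(p+vx)=P(x^2),\qquad v^2=\Delta.
\]
For $P=1$ this is a Pell conic, so we call the resulting structure a \emph{formal Pell law} (Definition~\ref{def:pell}). It makes sense over every graded ring, and it has an underlying FTL. Let $\Pelln$ be the ring classifying formal Pell laws, and let $\Pell$ classify those equipped with a frame. The relations of these rings are the coefficients of the group axioms, with no saturation.

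\begin{theorem*}[Lazard-type]
	There are explicit elements $w_m$ of degree $4m$ and $e_{2m-1}$ of degree $4m-2$ such that
	\[
		\Pelln=\ZZ[w_1,w_2,\ldots],\qquad \Pell=\Pelln[e_1,e_3,\ldots].
	\]
	The underlying FTL defines an embedding $\W\subset\Pell$ with $\W[1/2]=\Pell[1/2]$.
\end{theorem*}

This is proved in Theorem~\ref{thm:lazard} and Proposition~\ref{prop:ftl}. The corresponding statement for the Walter ring is false: $\W$ is not a polynomial ring (Theorem~\ref{thm:walter}). Our main result, Theorems~\ref{thm:quillen} and~\ref{thm:hopf}, removes from Huang's comparison both the inversion of $2$ and the hypothesis on $W(k)$.

\begin{theorem*}[Quillen-type]
	Let $k$ be a field or a Dedekind domain containing $1/2$. The GFTL of every $\eta$-periodic $\Sp$-oriented ring spectrum over $k$ has a canonical refinement to a framed Pell law. The classifying maps
	\[
		W(k)\otimes\Pell\to(\MSpe)_*,\qquad W(k)\otimes\Pelln\to(\MSLe)_*
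	\]
	are isomorphisms. The Hopf algebroid of $\MSpe$ represents framed Pell laws and their strict isomorphisms over $W(k)$-algebras.
\end{theorem*}

In particular, a single secondary series, namely $\Gamma+H$, supplies all the missing generators. When $W(k)$ is torsion-free it is an explicit nested square root of the GFTL (Corollary~\ref{cor:generators}). As an application we obtain an exact functor theorem, whose condition at $2$ involves only two elements (Theorem~\ref{thm:landweber}).

\begin{theorem*}[Landweber-type]
	Let $k$ be a field of characteristic different from $2$, and let $M$ be a graded $\Pell$-module. Suppose that $M[1/2]$ is Landweber exact, that $2$ acts injectively on $M$, and that $\Delta$ acts injectively on $M/2$. Then $\MSpe_*(-)\otimes_{\Pell}M$ is a homology theory.
\end{theorem*}

Several ingredients come from elsewhere. Frames and the comparison between FTLs and formal group laws are Huang's; see also \cite{BM} for odd formal group laws, and \cite{Lem} for the group law of a Pell conic. Our proof of the Lazard-type theorem passes to a formal group with a symmetric $2$-cocycle, the structure which describes the homology of $\mathbf{BSU}$ \cite{AHS}. That homology already enters the Hurewicz calculation in \cite[\S6.1]{Hua}. The integers $d_nd_{n+1}$ below are familiar from $c_1$-spherical and special unitary bordism \cite[Chapter~X]{Sto2}. The use of the $\kw$-Hurewicz map follows \cite{BH}; see also \cite[\S5]{Zol}.

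Over bases in which $2$ is not invertible our topological results remain conditional, as do those of \cite{Hua}; see Remark~\ref{rem:integers}. We make no claim about $\MSp$ before inverting $\eta$.

Sections~\ref{sec:fgl} and~\ref{sec:motivic} state the algebraic and motivic results that we use. Section~\ref{sec:pell} introduces formal Pell laws and computes their universal ring. Section~\ref{sec:hurewicz} studies an algebraic model of the $\kw$-Hurewicz map, and Section~\ref{sec:comparing} deduces the Quillen-type theorem and its consequences. Three coefficient calculations are postponed to Appendix~\ref{app:computations}.

\subsection*{Table of Notation}
\begingroup\small
\begin{longtable}{@{}lp{7.6cm}r@{}}
	\multicolumn{3}{@{}l}{\bfseries Rings and series}\\[2pt]
	$Q_nR$ & degree-$n$ part of $R_+/R_+^2$ &\\
	$[f]_g$, $\sigma(g)$ & coefficient of a monomial $g$ in $f$; orbit sum of $g$ &\\
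	$d_n$, $C_n$, $D_n$ & binomial gcd and associated polynomials & \S\ref{subsec:cocycles}\\
	$\Rfr$, $\W$ & ring of frames, Walter ring & \S\ref{subsec:ftl}\\[4pt]
	\multicolumn{3}{@{}l}{\bfseries Formal Pell laws}\\[2pt]
	$(\Delta,P,\Gamma,H)$ & formal Pell law; $A=\Gamma+H$, $\bar A=\Gamma-H$ & Def.~\ref{def:pell}\\
	$\sS_\beta$ & sine law & Ex.~\ref{ex:laws}\\
	$\Pelln$, $\Pell$ & Pell ring, framed Pell ring & \S\S\ref{subsec:pell-ring}, \ref{subsec:transport}\\
	$\theta:\Pell\to K$ & algebraic Hurewicz map & \S\ref{sec:hurewicz}
\end{longtable}
\endgroup

\subsection*{Convention}
The base $k$ is a field or a Dedekind domain containing $1/2$. Ring spectra are homotopy commutative. As in \cite{Hua}, $\eta$-periodic spectra are singly graded, and $\E_*$ denotes the global sections over $k$ of the homotopy sheaves of $\E$. Likewise $W(k)$ denotes the global sections of the Witt sheaf.

Graded rings are commutative and evenly graded; for a ring spectrum we use the even part of its coefficients. Unadorned tensor products are over $\ZZ$. The variables $x,y,z$ have degree $-2$. A series $f(t)=t+O(t^2)$ is \emph{strict} if it is homogeneous of degree $-2$ for $|t|=-2$. The universal strict series is $\exp(t)=t+\sum_{i\ge1}a_it^{i+1}$, with $|a_i|=2i$.

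\section{Formal group laws and ternary laws}\label{sec:fgl}

\subsection{Symmetric cocycles}\label{subsec:cocycles}
For $n\ge2$ let $d_n$ be the gcd of the $\binom ni$ with $0<i<n$. Thus $d_n=\ell$ if $n$ is a power of a prime $\ell$, and $d_n=1$ otherwise. Put
\[
	C_n:=\bigl((z_1+z_2)^n-z_1^n-z_2^n\bigr)/d_n.
\]
A \emph{symmetric cocycle} with coefficients in an abelian group $T$ is a homogeneous symmetric polynomial $c\in T[z_1,z_2]$ such that
\[
	c(z_1,z_2)+c(z_1+z_2,z_3)=c(z_2,z_3)+c(z_1,z_2+z_3).
\]

\begin{lemma}[Lazard \cite{Laz}]\label{lem:lazard}
	Every symmetric cocycle of degree $n\ge2$ equals $tC_n$ for a unique $t\in T$.
\end{lemma}

We need a version for pairs of cocycles. For $n\ge3$ define the integral polynomial
\[
	D_n:=\frac{n+1}{d_{n+1}}(z_1+z_2)C_n-\frac{n}{d_n}C_{n+1}
	=\frac1{d_nd_{n+1}}\sum_{i=2}^{n-1}\binom{n+1}{i}z_1^iz_2^{n+1-i}.
\]

\begin{lemma}\label{lem:pairs}
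	Let $n\ge3$.
	\begin{enumerate}
		\item The coefficients of $D_n$ have gcd $1$.
		\item If $n$ is odd, some monomial with both exponents even has an odd coefficient in $D_n$.
		\item Let $c$ and $c'$ be symmetric cocycles of degrees $n$ and $n+1$ with coefficients in $T$. Suppose that $c'+(z_1+z_2)c$ has no term $z_1z_2^n$. Then there is $\lambda\in T$ with
		      \[
			      c=\tfrac{n+1}{d_{n+1}}\lambda C_n,\qquad c'=-\tfrac n{d_n}\lambda C_{n+1},\qquad c'+(z_1+z_2)c=\lambda D_n.
		      \]
	\end{enumerate}
\end{lemma}
\begin{proof}
	See Appendix~\ref{app:computations}.
\end{proof}

The transport of a formal group law (FGL) along a strict series is $f_*\mu=f\mu(f^{-1}x,f^{-1}y)$. Through Quillen's theorem, the Hattori--Stong theorem has the following algebraic form.

\begin{theorem}[Hattori--Stong \cite{Hat,Sto1}]\label{thm:HS}
	The map $L\to\ZZ[\alpha,a_1,a_2,\ldots]$ classifying $\exp_*(x+y+\alpha xy)$ is a split injection of abelian groups.
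\end{theorem}

\subsection{Frames and formal ternary laws}\label{subsec:ftl}
A \emph{frame} is a strict series $\Psi$ whose compositional inverse has the form
\[
	\Psi^{-1}(t)=t+\sum_{i\ge1}e_{2i-1}t^{2i}.
\]
Frames are classified by $\Rfr=\ZZ[e_1,e_3,\ldots]$. The series $\iota(t)=t-2\Psi(t)$ equals $\Psi^{-1}(-\Psi(t))$ and is an involution. The proof of the structure theorem for $\Rfr$ in \cite[\S7.1]{Hua} shows that the pairs $(\iota,\Psi)$ are exactly Huang's framed involutions.

An FTL consists of a frame and a series $F_t=1+\sum_{l=1}^4F_l(x,y,z)t^l$ satisfying the $2$-saturated axioms of \cite[\S8.1]{Hua}. If $F_t=\prod_i(1+r_it)$ in a splitting algebra, its transport $f_*F_t$ has the roots $f(r_i(f^{-1}x,f^{-1}y,f^{-1}z))$. We use the following facts.

\begin{theorem}[Huang {\cite[\S8]{Hua}}]\label{thm:huang}\leavevmode
	\begin{enumerate}
		\item FTLs are classified by a connected, $2$-torsion-free graded ring $\W$, generated by the coefficients of $\Psi$ and $F_t$. Every FTL satisfies $F_1(x,0,0)=4x-4\Psi(x)$.
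		\item Let $\mu$ be an FGL over a $\ZZ[1/2]$-algebra. The series
		      \[
			      \TT(\mu):=\prod_{\varepsilon_1\varepsilon_2\varepsilon_3=-1}\Bigl(1+\bigl([\varepsilon_1](x)+_\mu[\varepsilon_2](y)+_\mu[\varepsilon_3](z)\bigr)t\Bigr),\qquad\varepsilon_i=\pm1,
		      \]
		      with the frame $(t-[-1](t))/2$, is an FTL. This construction induces an isomorphism $\W[1/2]\cong L[1/2]$.
	\end{enumerate}
\end{theorem}

\begin{example}[{\cite[\S8.3]{Hua}}]\label{ex:sine}
	Over $\ZZ[1/2,\beta]$, with $|\beta|=4$, let
	\[
		\mu_\beta(x,y)=x\sqrt{1-\beta y^2/4}+y\sqrt{1-\beta x^2/4}.
	\]
	Its exponential is $\frac2{\sqrt\beta}\sin\frac{\sqrt\beta\,u}2$. For $\beta=-4\alpha^2$ it is strictly isomorphic over $\ZZ[1/2,\alpha]$ to $x+y+\alpha xy$. The series $F^\beta_t:=\TT(\mu_\beta)$ is given by
	\[
		\begin{aligned}
			F^\beta_1 & =\beta xyz,               & F^\beta_2 & =\beta\sigma(x^2y^2)-2\sigma(x^2),            \\
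			F^\beta_3 & =\beta\sigma(x^3yz)-8xyz, & F^\beta_4 & =\beta x^2y^2z^2+\sigma(x^4)-2\sigma(x^2y^2).
		\end{aligned}
	\]
\end{example}

\section{Motivic homotopy theory}\label{sec:motivic}

\subsection{Orientations}
An $\Sp$-orientation of a ring spectrum $\E$ is a ring map $\MSp\to\E$, or equivalently a normalized first Borel class $t_\E$ on $\mathbb{HP}^\infty$ \cite{PW2}. Its GFTL is the Borel polynomial of $\mathfrak U_1\otimes\mathfrak U_2\otimes\mathfrak U_3$ on $(\mathbb{HP}^\infty)^{\times3}$, expanded in the first Borel classes $x,y,z$ of the tautological bundles $\mathfrak U_i$. We write $t_M$ and $F^M_t$ for the orientation and the GFTL of $\MSpe$.

\begin{proposition}[{\cite{PW2}, \cite[Theorem~4.1]{BH}, \cite[\S5.1]{Hua}}]\label{prop:orientations}
	Let $\E$ be an $\eta$-periodic $\Sp$-oriented ring spectrum with GFTL $F_t$. Any other orientation is $f(t_\E)$ for a strict series $f$, and has GFTL $f_*F_t$. Moreover $\E_*\MSp=\E_*[a_1,a_2,\ldots]$, and the two orientations of $\E\wedge\MSp$ satisfy $t_M=\exp(t_\E)$.
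\end{proposition}

\subsection{Witt theory and cobordism}
Let $\KW$ be the Witt $K$-theory spectrum and $\kw$ its connective cover, with their standard orientations.

\begin{theorem}\label{thm:input}\leavevmode
	\begin{enumerate}
		\item There are isomorphisms of $W(k)$-algebras
		      \[
			      (\MSpe)_*\cong W(k)[y_1,y_2,\ldots],\qquad(\MSLe)_*\cong(\MSpe)_*/(y_1,y_3,\ldots),
		      \]
		      where $|y_i|=2i$ and the second is induced by $\MSp\to\MSL$.
		\item The homotopy sheaves of $\kw$ and $\KW$ are $\underline W[\beta]$ and $\underline W[\beta^{\pm1}]$, where $\beta$ is the Bott element. Both spectra are stable under base change.
		\item The GFTL of $\kw$ is $F_t^\beta$.
		\item There is a ring endomorphism $\psi^3$ of $\KW_{(2)}$ with $\psi^3(\beta)=9\beta$, and a fiber sequence
		      \[
			      \mathbf 1[\eta^{-1}]_{(2)}\to\kw_{(2)}\xrightarrow{\varphi}\Sigma^4\kw_{(2)}
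		      \]
		      in which $\varphi$ lifts $\beta^{-1}(\psi^3-\mathrm{id})$.
	\end{enumerate}
\end{theorem}
\begin{proof}
	For (1), (2) and (4) see \cite[Theorems~3.1, 7.8, 8.7, 8.8]{BH} and \cite[Lemma~4.4, Theorems~4.5, 4.12, Proposition~5.6]{Bac}. Part (3) is \cite[Theorem~6.6]{FH}, which is proved over $\ZZ[1/2]$, with $\eta$ inverted; see also \cite[\S4]{Hua}.
\end{proof}

\section{Formal Pell laws}\label{sec:pell}

\subsection{Axioms of formal Pell laws}
A \emph{Pell datum} over a graded ring $R$ is a quadruple $\sL=(\Delta,P,\Gamma,H)$, where $\Delta\in R_4$ and
\[
	P\in1+X^2R\ps X,\qquad\Gamma\in1+X_1X_2R\ps{X_1,X_2},\qquad H\in X_1X_2R\ps{X_1,X_2}
\]
are homogeneous of degree $0$, with $|X|=|X_i|=-4$. We put $A:=\Gamma+H$ and $\bar A:=\Gamma-H$.

Let $R':=R[v]/(v^2-\Delta)$. For an $R'$-algebra $S$, not necessarily graded, set
\[
	\Cc(S):=\{(x,p)\in S^2\mid x\text{ is nilpotent and }p(p+vx)=P(x^2)\}.
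\]
For two points $g_i=(x_i,p_i)$, write $X_i=x_i^2$, $q_i=p_i+vx_i$, and
\[
	\begin{aligned}
		s_+ & =x_1q_2+x_2p_1, & \qquad c_+ & =p_1p_2+x_1x_2P'(X_1), \\
		s_- & =x_1p_2-x_2p_1, & c_-        & =p_1q_2-x_1x_2P'(X_1).
	\end{aligned}
\]
Define $g_1\oplus g_2:=(x_3,p_3)\in S^2$ by
\begin{equation}\label{eq:addition}
	\begin{aligned}
		x_3 & =\Gamma s_++Hs_-,\\
		p_3 & =\Gamma c_++Hc_-+x_1(p_1+q_1)\Bigl(\frac{\partial\Gamma}{\partial X_1}s_++\frac{\partial H}{\partial X_1}s_-\Bigr).
	\end{aligned}
\end{equation}
The second line is a covariant derivative of the first, as \eqref{eq:derivative} below will show.

\begin{definition}\label{def:pell}
	A Pell datum is a \emph{formal Pell law} if, for every $S$, the operation $\oplus$ makes $\Cc(S)$ an abelian group with neutral element $(0,1)$ and inverse $\ominus(x,p)=(-x,p+vx)$.
\end{definition}

These axioms amount to finitely many identities between power series over $R$. Indeed, the ring
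\[
	\Oo_n:=R'\ps{x_1,\ldots,x_n}[p_1,\ldots,p_n]/\bigl(p_i(p_i+vx_i)-P(x_i^2)\bigr)
\]
is free over $R\ps{x_1,\ldots,x_n}$ on the square-free monomials in $v,p_1,\ldots,p_n$. Closure under $\oplus$ and the group axioms are identities in $\Oo_n$ for $n\le3$, and can be expanded in this basis. They are homogeneous for $|v|=2$ and $|p_i|=0$.

\subsection{From Pell laws to FGL}
An FGL is \emph{odd} if its formal inverse is $-x$. It then satisfies $\mu(-x,-y)=-\mu(x,y)$. To a Pell datum over a $\ZZ[1/2]$-algebra we attach
\begin{equation}\label{eq:mu}
	\omega(x):=\sqrt{P(x^2)+\Delta x^2/4},\qquad
	\mu(x_1,x_2):=A\,x_1\omega(x_2)+\bar A\,x_2\omega(x_1).
\end{equation}

\begin{proposition}\label{prop:dictionary}
	Over a graded $\ZZ[1/2]$-algebra, $\sL\mapsto\mu$ is a bijection from formal Pell laws to odd FGLs.
\end{proposition}
\begin{proof}
	Fix a Pell datum. The equation of $\Cc$ reads $(p+vx/2)^2=\omega(x)^2$. Hence every point is uniquely of the form $\zeta\cdot j(x)$, where
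	\[
		j(x):=(x,\omega(x)-vx/2),\qquad\zeta^2=1,
	\]
	and $\zeta$ scales both coordinates. By \eqref{eq:addition}, $\zeta_1g_1\oplus\zeta_2g_2=\zeta_1\zeta_2(g_1\oplus g_2)$.

	For $g_i=j(x_i)$ we have $s_\pm=x_1\omega(x_2)\pm x_2\omega(x_1)$. The derivation $\partial=\omega(x_1)\,\partial/\partial x_1$ satisfies
	\[
		\partial X_1=x_1(p_1+q_1),\qquad\partial\omega(x_1)=x_1\bigl(P'(X_1)+v^2/4\bigr).
	\]
	It follows that $c_\pm=(\partial-v/2)s_\pm$, and therefore
	\begin{equation}\label{eq:derivative}
		j(x_1)\oplus j(x_2)=(\mu,\ \partial\mu-v\mu/2).
	\end{equation}
	So $\Cc$ is closed under $\oplus$ if and only if $(\partial\mu)^2=\omega(\mu)^2$. As both $\partial\mu$ and $\omega(\mu)$ have constant term $1$, this means $\partial\mu=\omega(\mu)$, and then $j(x_1)\oplus j(x_2)=j(\mu)$. Also $\ominus j(x)=j(-x)$. Thus a formal Pell law gives an odd FGL.

	Conversely, suppose that $\mu$ is an odd FGL. By \eqref{eq:mu},
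	\begin{equation}\label{eq:recover}
		\omega(x)=\frac{\partial\mu}{\partial x_1}(0,x),\qquad
		A=\frac{x_++x_-}{2x_1\omega(x_2)},\qquad
		\bar A=\frac{x_+-x_-}{2x_2\omega(x_1)},
	\end{equation}
	where $x_\pm:=\mu(x_1,\pm x_2)$. Differentiating the associativity of $\mu$ gives $\partial\mu=\omega(\mu)$, so the datum is a formal Pell law.

	Finally, start with any odd FGL and define $\omega,A,\bar A$ by \eqref{eq:recover}. Then $\omega$ is even, and $A,\bar A$ are series in $X_1,X_2$ equal to $1$ on both axes. They come from a unique Pell datum.
\end{proof}

Consequently, a formal Pell law over a $2$-torsion-free ring $R$ is the same as an odd FGL over $R[1/2]$ whose Pell datum has coefficients in $R$.

\begin{example}\label{ex:laws}
	The FGL $\mu_\beta$ gives the \emph{sine law} $\sS_\beta=(-\beta,1,1,0)$ over $\ZZ[\beta]$. Here $p_3=p_1p_2$ and $q_3=q_1q_2$, which is the usual group law of a Pell conic. Euler's addition theorem for elliptic integrals gives the \emph{Euler law}
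	\[
		\bigl(\Delta,\ 1+\epsilon X^2,\ (1-\epsilon X_1X_2)^{-1},\ 0\bigr)\quad\text{over }\ZZ[\Delta,\epsilon],\qquad|\epsilon|=8.
	\]
\end{example}

\subsection{Pell ring}\label{subsec:pell-ring}
The \emph{Pell ring} $\Pelln$ is the polynomial ring on $\Delta$ and the nonconstant coefficients of $P,\Gamma,H$, modulo the coefficients of the axioms. It classifies formal Pell laws. It is concentrated in degrees divisible by $4$, and $\Pelln_0=\ZZ$ because $\sS_0$ is defined over $\ZZ$. To compute it we use another coordinate on $\Cc$.

\begin{lemma}\label{lem:z}
	Let $\sL$ be a formal Pell law over $R$. Let $X(z)\in z^2R'\ps z$ be the unique solution of $(1+vz)X=z^2P(X)$. There are an FGL $G$ over $R'$ and a symmetric series $\kappa\in R'\ps{z_1,z_2}$, homogeneous of degree $0$ with constant term $1$, such that
	\begin{gather}
		\kappa(z_1,z_2)\,\kappa(G(z_1,z_2),z_3)=\kappa(z_2,z_3)\,\kappa(z_1,G(z_2,z_3)),\label{eq:cocycle}\\
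		G\kappa=z_1A+z_2\bar A+vz_1z_2\Gamma,\label{eq:shape}\\
		P(X(z))\,\kappa\bigl(z,-z/(1+vz)\bigr)=1.\label{eq:inverse}
	\end{gather}
	In \eqref{eq:shape}, the series $A,\bar A,\Gamma$ are evaluated at $X_i=X(z_i)$. The pair $(G,\kappa)$ is natural in $R$. For the sine law it is $(z_1+z_2+vz_1z_2,\,1)$.
\end{lemma}
\begin{proof}
	At a point $(x,p)$ of $\Cc$, the element $p$ divides the unit $P(x^2)$, so we may put $z=x/p$. Then $(1+vz)x^2=z^2P(x^2)$. Hence $x^2=X(z)$ and
	\[
		p^2=P(X(z))/(1+vz).
	\]
	Conversely, a nilpotent $z$ and a solution $p$ of this equation give the point $(pz,p)$.

	Substituting $x_i=p_iz_i$ in \eqref{eq:addition} gives
	\[
		x_3=p_1p_2(z_1A+z_2\bar A+vz_1z_2\Gamma),\qquad p_3=p_1p_2\,\kappa(z_1,z_2),
	\]
	for a series $\kappa$ with constant term $1$. Define $G$ by \eqref{eq:shape}, so that $z_3=G(z_1,z_2)$. A square root can be adjoined by a free extension, so identities in the $z_i$ can be tested on points of $\Cc$. The $z$-components of the group axioms say that $G$ is an FGL. The $p$-components of commutativity, associativity and the inverse axiom give the symmetry of $\kappa$, \eqref{eq:cocycle} and \eqref{eq:inverse}.
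\end{proof}

For $m\ge2$, Lemma~\ref{lem:pairs}(1) and the symmetry of $D_{2m}$ provide integers $n_{m,j}$ with
\[
	\sum_{j=1}^{m-1}n_{m,j}\binom{2m+1}{2j}=d_{2m}d_{2m+1}.
\]
Using the universal series $A$, define elements of $\Pelln$ by
\begin{equation}\label{eq:generators}
	w_1:=\Delta,\qquad w_m:=\sum_{j=1}^{m-1}n_{m,j}\,[A]_{X_1^{m-j}X_2^j}\quad(m\ge2).
\end{equation}

\begin{theorem}[Lazard-type]\label{thm:lazard}
	The ring $\Pelln$ is the polynomial ring $\ZZ[w_1,w_2,\ldots]$.
\end{theorem}
\begin{proof}
	In degree $4$ the only generator is $\Delta$. Let $m\ge2$ and $T:=Q_{4m}\Pelln$. We first show that $w_m$ generates $T$.

	Consider the universal law over the square-zero quotient $R=\ZZ\oplus T$ of $\Pelln$. There $\Delta=0$, so $v^2=0$. Moreover $P=1+\pi X^m$ and $\Gamma=1+\gamma$, where $\pi\in T$ and $\gamma,H\in X_1X_2T[X_1,X_2]$ are forms of degree $m$. The group $T$ is generated by $\pi$ and the coefficients of $\gamma$ and $H$. Modulo $T$ the law is $\sS_0$, so by homogeneity
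	\[
		G=z_1+z_2+vz_1z_2+G_0+vG_1,\qquad\kappa=1+\kappa_0+v\kappa_1.
	\]
	Here $\kappa_0,G_0,\kappa_1,G_1$ are forms with coefficients in $T$, of degrees $2m$, $2m+1$, $2m+1$, $2m+2$.

	Step 1: reduction modulo $v$. The associativity of $G$ and \eqref{eq:cocycle} show that $G_0$ and $\kappa_0$ are symmetric cocycles. By \eqref{eq:shape},
	\begin{equation}\label{eq:linear}
		G_0+(z_1+z_2)\kappa_0=z_1\,(\gamma+H)(z_1^2,z_2^2)+z_2\,(\gamma-H)(z_1^2,z_2^2).
	\end{equation}
	The right side is divisible by $z_1^2$. Lemma~\ref{lem:pairs}(3) gives $\lambda\in T$ such that the coefficients of $G_0$ and $\kappa_0$ are multiples of $\lambda$, and \eqref{eq:linear} equals $\lambda D_{2m}$. Thus
	\[
		[A]_{X_1^{m-j}X_2^j}=\frac{\binom{2m+1}{2j}}{d_{2m}d_{2m+1}}\,\lambda\qquad(0<j<m),
	\]
	so $\lambda$ is the class of $w_m$.

	Step 2: the coefficient of $v$. Replace $T$ by $T/\ZZ\lambda$; we must show that this group vanishes. Now $G_0=\kappa_0=0$. Equation \eqref{eq:inverse} modulo $v$ gives $\pi=0$. The two summands on the right of \eqref{eq:linear} have no monomial in common, so $\gamma+H=\gamma-H=0$. Hence
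	\[
		A=\bar A=1,\qquad H=\gamma,\qquad2\gamma=0.
	\]
	Since $v^2=0$, the forms $G_1$ and $\kappa_1$ are now symmetric cocycles, and \eqref{eq:shape} gives
	\[
		G_1+(z_1+z_2)\kappa_1=z_1z_2\,\gamma(z_1^2,z_2^2).
	\]
	The right side is again divisible by $z_1^2$, so it equals $\lambda'D_{2m+1}$ for some $\lambda'\in T$. It contains no monomial with even exponents. By Lemma~\ref{lem:pairs}(2), an odd integer kills $\lambda'$, and therefore kills $\gamma$. Together with $2\gamma=0$ this gives $\gamma=H=0$, as required.

	Step 3: independence. By induction on the degree, the $w_m$ generate $\Pelln$. Let $f(t)=t+\sum_{m\ge1}a_{2m}t^{2m+1}$ over $\QQ[a_2,a_4,\ldots]$. By Proposition~\ref{prop:dictionary}, the odd FGL $\mu=f_*(x_1+x_2)$ defines a map $\Pelln\to\QQ[a_2,a_4,\ldots]$. Modulo decomposables,
	\begin{gather*}
		\mu\equiv x_1+x_2+\sum_ma_{2m}\bigl((x_1+x_2)^{2m+1}-x_1^{2m+1}-x_2^{2m+1}\bigr),\\
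		\omega(x)\equiv1+\sum_m(2m+1)a_{2m}x^{2m}.
	\end{gather*}
	By \eqref{eq:recover}, $[A]_{X_1^{m-j}X_2^j}\equiv\binom{2m+1}{2j}a_{2m}$ for $0<j<m$. Therefore, modulo decomposables,
	\begin{equation}\label{eq:numbers}
		w_1\mapsto24a_2,\qquad w_m\mapsto d_{2m}d_{2m+1}a_{2m}\quad(m\ge2).
	\end{equation}
	So the $w_m$ are algebraically independent.
\end{proof}

\subsection{Transport and frames}\label{subsec:transport}

\begin{proposition}\label{prop:transport}
	There is a unique natural way to transport formal Pell laws along odd strict series $f$ that agrees with the transport of FGLs over $\ZZ[1/2]$-algebras. Write $f(x)=xg(X)$ with $X=x^2$, and put $Y=f(x)^2$ and $\rho=Xg'(X)/g(X)$. The first two entries of $f_*\sL$ are
	\begin{equation}\label{eq:transport}
		\begin{aligned}
			\Delta^f & =\Delta+24g'(0),\\
			P^f(Y)   & =g^2(1+2\rho)^2P(X)+\Delta Y(\rho+\rho^2)-6g'(0)Y.
		\end{aligned}
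	\end{equation}
\end{proposition}
\begin{proof}
	The universal pair $(\sL,f)$ is defined over $R=\Pelln[a_2,a_4,\ldots]$, which is torsion-free by Theorem~\ref{thm:lazard}. So it suffices to show that the Pell datum of $f_*\mu$ has coefficients in $R$. Note that $R\ps Y=R\ps X$ and $f'=g(1+2\rho)$.

	We have $\omega^f(f(x))=f'(x)\omega(x)$, and hence
	\[
		\omega^f(f(x))^2=g^2(1+2\rho)^2P(X)+\Delta Y(\rho+\rho^2)+\Delta Y/4.
	\]
	The first two terms add up to $1+6g'(0)Y+O(Y^2)$. This proves \eqref{eq:transport}.

	By \eqref{eq:mu}, the series
	\begin{equation}\label{eq:symmetric}
		\begin{aligned}
			(x_++x_-)^2 & =X_1A^2\bigl(4P(X_2)+\Delta X_2\bigr),\\
			x_+x_-      & =X_1A^2P(X_2)-X_2\bar A^2P(X_1)+\Delta X_1X_2\Gamma H
		\end{aligned}
	\end{equation}
	lie in $R\ps{X_1,X_2}$ and have no constant term. For indeterminates $s,s'$, consider
	\[
		U_\pm:=\frac{f(s)\pm f(s')}{s\pm s'}\qquad\text{and}\qquad\frac{U_+-U_-}2.
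	\]
	Since $f$ is odd, these are symmetric series over $R$ whose terms all have even total degree. They are thus series in $(s+s')^2$ and $ss'$. Evaluating at $(x_+,x_-)$, we obtain $U_\pm\in R\ps{X_1,X_2}$ with $U_+\equiv U_-\bmod2$. Now \eqref{eq:recover} gives
	\[
		A^f(Y_1,Y_2)=\frac{U_+A}{g(X_1)f'(x_2)},\qquad
		\bar A^f(Y_1,Y_2)=\frac{U_-\bar A}{g(X_2)f'(x_1)}.
	\]
	These series are integral. They are congruent modulo $2$, because $A\equiv\bar A$ and $f'\equiv g$. Hence their half-sum $\Gamma^f$ and half-difference $H^f$ are integral.
\end{proof}

\begin{definition}
	A \emph{framed Pell law} is a pair $(\sL,\Psi)$ of a formal Pell law and a frame. Such pairs are classified by
	\[
		\Pell:=\Rfr\otimes\Pelln=\ZZ[e_1,w_1,e_3,w_2,\ldots].
	\]
	A formal Pell law is regarded as framed by $\Psi(t)=t$.
\end{definition}

Over a $\ZZ[1/2]$-algebra, $(\sL,\Psi)\mapsto(\Psi^{-1})_*\mu$ is a bijection onto the set of all FGLs. Its inverse takes $\Psi=(t-[-1](t))/2$ as the frame and transports the FGL along $\Psi$ to an odd one. Thus $\Pell[1/2]\cong L[1/2]$.

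Framed Pell laws can be transported along any strict series $f$. Split $f\circ\Psi^{-1}=f_o+f_e$ into its odd and even parts, and put
\begin{equation}\label{eq:framed-transport}
	f_*(\sL,\Psi):=\bigl((f_o)_*\sL,\Psi_f\bigr),\qquad\Psi_f^{-1}(t):=t+f_e(f_o^{-1}(t)).
\end{equation}
Since $f\circ\Psi^{-1}=\Psi_f^{-1}\circ f_o$, this is the transport of FGLs when $2$ is invertible. The identity $(f_1\circ f_2)_*=(f_1)_*(f_2)_*$ therefore holds in the torsion-free universal case, and so in general. We call $f$ a \emph{strict isomorphism} from $(\sL,\Psi)$ to $f_*(\sL,\Psi)$. The resulting groupoid is represented by a Hopf algebroid $(\Pell,\Pell[a_1,a_2,\ldots])$.

\subsection{From Pell laws to FTL}

\begin{proposition}\label{prop:ftl}
	Let $(\sL,\Psi)$ be a framed Pell law over $R$, and let $g_i=(x_i,p_i)$ be the tautological points over $\Oo_3$. Write $[1]g=g$ and $[-1]g=\ominus g$. Then
	\[
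		\widehat F_t:=\prod_{\varepsilon_1\varepsilon_2\varepsilon_3=-1}\Bigl(1+x\bigl([\varepsilon_1]g_1\oplus[\varepsilon_2]g_2\oplus[\varepsilon_3]g_3\bigr)\,t\Bigr)
	\]
	lies in $R\ps{x_1,x_2,x_3}[t]$, and $F_t:=(\Psi^{-1})_*\widehat F_t$ is an FTL with frame $\Psi$. This \emph{underlying FTL} commutes with transport. Its classifying map $\W\to\Pell$ is injective, and is bijective after inverting $2$.
\end{proposition}
\begin{proof}
	Suppose first that $2$ is invertible. Write $g_i=\zeta_ij(\zeta_ix_i)$ as in Proposition~\ref{prop:dictionary}. The ring $\Oo_3$ is a product of rings on which each $\zeta_i$ is $\pm1$. On such a factor, the oddness of $\mu$ shows that the root indexed by $\varepsilon$ is
	\[
		\varepsilon'_1x_1+_\mu\varepsilon'_2x_2+_\mu\varepsilon'_3x_3,\qquad\varepsilon'_i:=\zeta_1\zeta_2\zeta_3\,\zeta_i\varepsilon_i.
	\]
	Since $\prod\varepsilon_i'=\prod\varepsilon_i$, the signs $\zeta_i$ only permute the four roots. Hence $\widehat F_t=\TT(\mu)$ and $F_t=\TT((\Psi^{-1})_*\mu)$.

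	Now let $R=\Pell$, which is torsion-free. Expand $\widehat F_t$ in the basis of $\Oo_3$. All components other than that of $1$ vanish after inverting $2$, so they vanish. The isomorphism $\W[1/2]\cong L[1/2]\cong\Pell[1/2]$ of Theorem~\ref{thm:huang} therefore sends the generators of $\W$ into $\Pell$. This gives the map $\W\to\Pell$, and it is injective because $\W$ is $2$-torsion-free. Compatibility with transport holds for $\TT$, hence in the universal case.
\end{proof}

\section{Pell laws under the Hurewicz map}\label{sec:hurewicz}
Put $K:=\ZZ[\beta,a_1,a_2,\ldots]$, so that $\kw_*\MSp=W(k)\otimes K$. Let
\[
	\theta:\Pell\to K
\]
classify the framed Pell law $\exp_*\sS_\beta$. It will be identified with the Hurewicz map $h:(\MSpe)_*\to\kw_*\MSp$. By \eqref{eq:numbers}, \eqref{eq:transport} and \eqref{eq:framed-transport}, we have, modulo decomposables,
\begin{equation}\label{eq:theta}
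	\begin{gathered}
		\theta(\Delta)=-\beta+24a_2,\qquad\theta(e_{2i-1})\equiv a_{2i-1},\\
		\theta(w_m)\equiv d_{2m}d_{2m+1}a_{2m}\quad(m\ge2).
	\end{gathered}
\end{equation}
The first formula holds exactly.

\subsection{A Hattori--Stong theorem}

\begin{theorem}\label{thm:split}\leavevmode
	\begin{enumerate}
		\item Through $\theta$, the ring $K_{(2)}$ is a free $\Pell_{(2)}$-module. A basis is given by the square-free monomials in $a_2,a_4,a_8,\ldots$, including $1$.
		\item The map $\theta$ is a split injection of graded abelian groups.
	\end{enumerate}
\end{theorem}
\begin{proof}
	(1) Let $\bar K:=K/(2,\theta(\Pell_+))$. The integer $d_{2m}d_{2m+1}$ is odd unless $m$ is a power of $2$. By \eqref{eq:theta}, $\beta$ vanishes in $\bar K$, and $\bar K$ is generated by $a_2,a_4,a_8,\ldots$.

	The odd part of $\exp$ is $xg(x^2)$ with $g(X)=1+\sum_ma_{2m}X^m$. Over $\bar K$, formula \eqref{eq:transport} reads $1=g(X)^2$. Hence $a_{2m}^2=0$ for all $m$, and the stated monomials span $\bar K$.

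	By the graded Nakayama lemma, they generate $K_{(2)}$ over $\Pell_{(2)}$. There is exactly one of them in each degree $4i\ge0$, and $\Pell$ has one polynomial generator in each positive even degree. So the free $\Pell_{(2)}$-module on these monomials has the same finite rank over $\ZZ_{(2)}$ as $K_{(2)}$ in every degree. Its surjection onto $K_{(2)}$ is therefore bijective.

	(2) In each degree $\theta$ is a map of free abelian groups of finite rank. It suffices to prove that it is injective modulo every prime $\ell$. For $\ell=2$ this follows from (1).

	For odd $\ell$, choose by Example~\ref{ex:sine} a strict series $u$ over $\ZZ[1/2,\alpha]$ with $u_*\mu_{-4\alpha^2}=x+y+\alpha xy$. Define $K[1/2]\to\ZZ[1/2,\alpha,a_1,\ldots]$ by $\beta\mapsto-4\alpha^2$ and $\exp\mapsto\exp\circ u$. Its composite with $\theta$ is the map from $\Pell[1/2]\cong L[1/2]$ classifying $\exp_*(x+y+\alpha xy)$. This composite is injective modulo $\ell$ by Theorem~\ref{thm:HS}, and hence so is $\theta$.
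\end{proof}

\subsection{The Adams operation}
In this subsection $k=\ZZ[1/2]$. Its Witt ring consists of the classes in $W(\QQ)$ that are unramified at all odd primes. By \cite[Chapter~IV]{MH},
\[
	W(\ZZ[1/2])=\ZZ[\tau]/(2\tau,\tau^2),\qquad\tau=\langle2\rangle-1.
\]
Write $W_{(2)}$ for its localization at $2$. We need the action of $\psi^3$ on the Borel class over this ring, including its $\tau$-component; compare \cite[Remark~4.18]{BH}. We deduce it from the ternary law.

\begin{lemma}\label{lem:rigidity}
	If a strict series $\chi$ over $W_{(2)}[\beta]$ satisfies $\chi_*F^\beta_t=F^\beta_t$, then $\chi(t)=t$.
\end{lemma}
\begin{proof}
	See Appendix~\ref{app:computations}.
\end{proof}

\begin{proposition}\label{prop:adams}
	The image of $\theta$ in $\KW_*\MSp_{(2)}$ is fixed by $\psi^3$.
\end{proposition}
\begin{proof}
	The class $\psi^3(t_\KW)$ is an orientation, so it equals $\psi(t_\KW)$ for a strict series $\psi$ over $W_{(2)}[\beta]$. Its GFTL is obtained by applying $\psi^3$ to the coefficients of $F_t^\beta$. By Proposition~\ref{prop:orientations}, $\psi_*F_t^\beta=F_t^{9\beta}$.

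	Let $\psi_0(t):=t-\beta t^3/3$. The identity $\sin3u=3\sin u-4\sin^3u$ gives $(\psi_0)_*\mu_\beta=\mu_{9\beta}$ over $\QQ[\beta]$. Hence $(\psi_0)_*\sS_\beta=\sS_{9\beta}$ over $\ZZ_{(2)}[\beta]$, and $(\psi_0)_*F_t^\beta=F_t^{9\beta}$. Lemma~\ref{lem:rigidity}, applied to $\psi_0^{-1}\circ\psi$, shows that $\psi=\psi_0$.

	The endomorphism $\psi^3\wedge\mathrm{id}$ of $\KW_{(2)}\wedge\MSp$ fixes $t_M=\exp(t_\KW)$. If $\exp'$ is obtained by applying it to the coefficients of $\exp$, then $\exp=\exp'\circ\psi$. Therefore $\psi^3\circ\theta$ classifies
	\[
		\exp'_*\sS_{9\beta}=\exp'_*\psi_*\sS_\beta=\exp_*\sS_\beta,
	\]
	and so $\psi^3\circ\theta=\theta$.
\end{proof}

\section{Comparing Pell laws and \texorpdfstring{$\MSpe$}{MSp[1/eta]}}\label{sec:comparing}

\subsection{Quillen-type theorem}

\begin{theorem}[Quillen-type]\label{thm:quillen}
	There is a unique framed Pell law over $(\MSpe)_*$ whose image under $h$ is $\exp_*\sS_\beta$. Its underlying FTL is $F_t^M$. Its classifying map
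	\[
		\Phi:W(k)\otimes\Pell\to(\MSpe)_*
	\]
	is an isomorphism, and it induces an isomorphism $W(k)\otimes\Pelln\cong(\MSLe)_*$.
\end{theorem}
\begin{proof}
	By Proposition~\ref{prop:orientations} and Theorem~\ref{thm:input}(3), $h(F_t^M)=\exp_*F_t^\beta$. By Proposition~\ref{prop:ftl}, this is the underlying FTL of $\exp_*\sS_\beta$.

	First let $k=\ZZ[1/2]$. We claim that $h$ is injective and that its image contains $\theta(\Pell)$. Both assertions may be checked after localizing at $2$ and after inverting $2$.

	At $2$, smash the fiber sequence of Theorem~\ref{thm:input}(4) with $\MSp$. The odd homotopy sheaves of $\kw\wedge\MSp$ vanish, and taking global sections is left exact. So $h_{(2)}$ identifies $(\MSpe)_{*(2)}$ with $\ker\varphi$. Since $\kw_*\MSp$ embeds in $\KW_*\MSp$, this kernel consists of the elements fixed by $\psi^3$. It contains $\theta(\Pell)$ by Proposition~\ref{prop:adams}.

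	By Theorem~\ref{thm:huang}(1) and Proposition~\ref{prop:ftl}, the ring $\Pell[1/2]$ is generated over $\ZZ[1/2]$ by the coefficients of the underlying series $F_t$. Their images under $\theta$ are the coefficients of $h(F_t^M)$. Hence the image of $h[1/2]$ contains $\theta(\Pell)[1/2]\cong\Pell[1/2]$. By Theorem~\ref{thm:input}(1), the source of $h[1/2]$ is degreewise a free $\ZZ[1/2]$-module of the same finite rank as $\Pell[1/2]$. Thus $h[1/2]$ is injective, and the claim follows.

	We obtain a ring map $h^{-1}\theta:\Pell\to(\MSpe)_*$ over $\ZZ[1/2]$. For arbitrary $k$, base change and extension of scalars give a $W(k)$-algebra map $\Phi$ with
	\[
		h\circ\Phi=W(k)\otimes\theta.
	\]
	By Theorem~\ref{thm:split}(2), $\Phi$ has a $W(k)$-linear left inverse. In each degree its source and target are free of the same finite rank, by Theorems~\ref{thm:lazard} and~\ref{thm:input}(1). A square matrix over a commutative ring with a left inverse is invertible, so $\Phi$ is an isomorphism.

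	It follows that $h$ is injective for every $k$. This gives the uniqueness of the law, and shows that its underlying FTL is $F^M_t$.

	Finally, the ideals $(e_1,e_3,\ldots)$ and $(y_1,y_3,\ldots)$ are both generated by all elements of degree congruent to $2$ modulo $4$. They correspond under $\Phi$, which proves the assertion about $\MSL$.
\end{proof}

If $W(k)$ is torsion-free, the frame is determined by $F_1^M(x,0,0)$. Thus, for $W(k)\cong\ZZ$, Huang's map $\phi$ is the restriction of $\Phi$ to $\W$. Setting $\beta=0$ in \eqref{eq:theta} also recovers the indices $8$, $2$ and $1$ found in \cite[\S6.1]{Hua}, which we have not used.

\begin{corollary}\label{cor:generators}
	Let $F_t$ be the GFTL of $\MSLe$, and let $A=\Gamma+H$ come from its formal Pell law. Then $(\MSLe)_*$ is the polynomial $W(k)$-algebra on $w_1=-[F_1]_{xyz}$ and the combinations $w_2,w_3,\ldots$ of coefficients of $A$ given in \eqref{eq:generators}. If $W(k)$ is torsion-free, then
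	\[
		A(x^2,y^2)=\sqrt{\frac{N(x,y)}{N(0,y)}},\qquad
		N(x,y):=\frac{2\sqrt{F_4(x,y,0)}-F_2(x,y,0)}{x^2},
	\]
	where the square roots have leading terms $1$ and $x^2-y^2$, respectively.
\end{corollary}
\begin{proof}
	Since $\Pelln_4=\ZZ\Delta$, the equality $[F_1]_{xyz}=-\Delta$ can be checked on the sine law. The first assertion now follows from Theorems~\ref{thm:lazard} and~\ref{thm:quillen}. After inverting $2$ we have $F_t(x,y,0)=(1-x_+^2t^2)(1-x_-^2t^2)$, with $x_\pm=\mu(x,\pm y)$. Hence $x^2N=(x_++x_-)^2$. The formula follows from \eqref{eq:symmetric} and $A(0,y^2)=1$.
\end{proof}

\begin{remark}\label{rem:integers}
	The hypothesis $1/2\in k$ is used only through Section~\ref{sec:motivic}. In \cite{Hua} those results are assumed for all Dedekind domains. Under that assumption our proof covers all of them, with $\ZZ$ in place of $\ZZ[1/2]$ as the universal base and with $\tau=0$.
\end{remark}

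\subsection{Change of orientation}
An orientation $t$ of an $\eta$-periodic ring spectrum $\E$ gives a map $(\MSpe)_*\to\E_*$. Let $\sL(t)$ be the image under this map of the framed Pell law of Theorem~\ref{thm:quillen}. It refines the GFTL of $t$.

\begin{theorem}\label{thm:hopf}
	One has $\sL(t_\kw)=\sS_\beta$, and $\sL(f(t))=f_*\sL(t)$ for every change of orientation. No other assignment of framed Pell laws that is natural for ring maps has these two properties. Moreover, $\Phi$ extends to an isomorphism of Hopf algebroids
	\[
		W(k)\otimes\bigl(\Pell,\Pell[a_1,a_2,\ldots]\bigr)\cong\bigl(\MSpe_*,\ \MSpe_*\MSp\bigr).
	\]
\end{theorem}
\begin{proof}
	The multiplication $\kw\wedge\MSp\to\kw$ identifies the two orientations, so it kills the $a_i$. This gives $\sL(t_\kw)=\sS_\beta$.

	The universal case of the second formula is $\MSpe\wedge\MSp$, with its two orientations $t_1$ and $t_2=f(t_1)$. By Proposition~\ref{prop:orientations} and the injectivity of $h$, its coefficient ring embeds in that of $\kw\wedge\MSp\wedge\MSp$. There $t_i=f_i(t_\kw)$ with $f_2=f\circ f_1$, and $\sL(t_i)=(f_i)_*\sS_\beta$ by Theorem~\ref{thm:quillen}. Hence $\sL(t_2)=f_*\sL(t_1)$.

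	Any natural assignment with the two properties gives a law over $(\MSpe)_*$ with Hurewicz image $\exp_*\sS_\beta$. Uniqueness therefore follows from Theorem~\ref{thm:quillen}.

	Finally, $\MSpe_*\MSp=(\MSpe)_*[a_1,a_2,\ldots]$. We have just shown that the two units classify the source and the target of the universal strict isomorphism. Comultiplication and conjugation are given by composing and inverting changes of orientation, so they are the structure maps of the groupoid.
\end{proof}

\subsection{Landweber-type theorem}
A graded $L[1/2]$-module is \emph{Landweber exact} if, for every odd prime $\ell$, each term of $(\ell,v_1,v_2,\ldots)$ acts injectively on it modulo the preceding terms. Tensoring with such a module is exact on comodules over the Hopf algebroid of FGLs \cite{Lan}; see \cite{NSO} for the motivic theorem in the $\mathrm{GL}$-oriented case.

\begin{theorem}[Landweber-type]\label{thm:landweber}
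	Let $k$ be a field, and let $M$ be a graded $\Pell$-module. Suppose that $M[1/2]$ is Landweber exact, that $2$ is injective on $M$, and that $\Delta$ is injective on $M/2$. Then $\MSpe_*(-)\otimes_\Pell M$ is a homology theory on $\SH(k)$.
\end{theorem}
\begin{proof}
	By Theorem~\ref{thm:hopf}, $\MSpe_*(-)$ takes values in comodules over $(\Pell,\Pell[a_1,\ldots])$. It suffices to show that $C\mapsto C\otimes_\Pell M$ is exact on comodules. After inverting $2$ this is Landweber's theorem, so we localize everything at $2$.

	Let $B:=\ZZ_{(2)}[\beta]$ be a $\Pell$-algebra through $\sS_\beta$, and put $C_B:=C\otimes_\Pell B$. The laws $\sS_\beta$ and $\exp_*\sS_\beta$ are strictly isomorphic over $K$. The coaction therefore gives a natural $K$-linear isomorphism
	\[
		C\otimes_{\Pell,\theta}K\cong C_B\otimes_BK.
	\]
	The ring $K$ is free over $B$, and it is free over $\Pell$ by Theorem~\ref{thm:split}(1). So $C\mapsto C_B$ is exact. With $V:=M\otimes_{\Pell,\theta}K$ we also get
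	\[
		(C\otimes_\Pell M)\otimes_{\Pell,\theta}K\cong C_B\otimes_BV.
	\]
	It remains to prove that $V$ is flat over $B$.

	As a $\Pell$-module, $V$ is a sum of shifts of $M$, so it has no $2$-torsion. On $V/2$ the element $\beta$ acts as $\Delta$, by \eqref{eq:theta}. Thus $V/2$ is a graded $\FF_2[\beta]$-module without $\beta$-torsion, and so it is flat. It follows that $\operatorname{Tor}^B_{>0}(V,-)$ vanishes on $B/2$-modules, and hence on all $2$-power torsion modules.

	By \eqref{eq:theta}, $K\otimes\QQ$ is polynomial over $\Pell\otimes\QQ$ on $\beta$. So $V[1/2]$ is free over $\QQ[\beta]$, and the same Tor groups vanish on $B[1/2]$-modules. For any $B$-module $J$, the kernel and cokernel of $J\to J[1/2]$ are $2$-power torsion. The long exact sequences now give $\operatorname{Tor}^B_{>0}(V,J)=0$.
\end{proof}

\begin{example}
	The Euler law over $M=\ZZ[\Delta,\epsilon^{\pm1}]$ satisfies the conditions at $2$, and $M[1/2]$ is Landweber exact by \cite{LRS,Fra}. We obtain an $\eta$-periodic elliptic homology theory with coefficients $W(k)[\Delta,\epsilon^{\pm1}]$, in which $2$ is not inverted. Compare the integral elliptic homology that Kreck and Stolz construct from spin bordism \cite{KS}.
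\end{example}

\subsection{The Walter ring is not polynomial}
By \cite{Hua}, $\W$ is a proper subring of $\Pell$. The two rings are not even abstractly isomorphic.

\begin{theorem}\label{thm:walter}
	The element $3[F_1]_{x^3y^3z}-10[F_1]_{x^5yz}$ of $\W$ defines a nonzero torsion class in $Q_{12}\W$. In particular, $\W$ is not a polynomial ring over $\ZZ$.
\end{theorem}
\begin{proof}
	This is detected on a transport of the sine law; see Appendix~\ref{app:computations}.
\end{proof}

\appendix
\section{Computations}\label{app:computations}
We use the polynomials
\[
	S_n:=\sum_{\varepsilon_1\varepsilon_2\varepsilon_3=-1}(\varepsilon_1x+\varepsilon_2y+\varepsilon_3z)^n.
\]
The coefficient of $x^iy^jz^l$ in $S_n$ is $4\binom n{i,j,l}$ if $i,j,l$ are all even, $-4\binom n{i,j,l}$ if they are all odd, and $0$ otherwise.

\subsection{Proof of Lemma~\ref{lem:pairs}}
\begin{proof}
	Put $r=n/d_n$ and $r'=(n+1)/d_{n+1}$. These integers are coprime.

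	(1) Twice the coefficient of $z_1^2z_2^{n-1}$ in $D_n$ is $rr'$. A prime $\ell$ dividing $D_n$ would therefore divide exactly one of $r$ and $r'$. Modulo $\ell$, the polynomial $D_n$ would then be a unit multiple of $(z_1+z_2)C_n$ or of $C_{n+1}$. Both are nonzero modulo $\ell$, a contradiction.

	(2) Write $n+1=2^ab$ with $b$ odd and $a\ge1$. If $b>1$, then $\binom{n+1}{2^a}$ is odd, and we take $i=2^a$. If $b=1$, then $a\ge2$, $d_{n+1}=2$ and $\binom{n+1}{2^{a-1}}\equiv2\bmod4$, and we take $i=2^{a-1}$. In both cases $i$ is even, $2\le i\le n-1$, and the coefficient of $z_1^iz_2^{n+1-i}$ is odd.

	(3) By Lemma~\ref{lem:lazard}, $c=tC_n$ and $c'=t'C_{n+1}$. The hypothesis says that $rt+r't'=0$. Choose integers with $ur+u'r'=1$, and put $\lambda=u't-ut'$. Then $r'\lambda=t$ and $r\lambda=-t'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rigidity}}
\begin{proof}
	By homogeneity $\chi$ is odd, and we may set $\beta=1$. Write $F_t=F_t^1=\prod_i(1+r_it)$ in a splitting algebra. The hypothesis gives
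	\begin{equation}\label{eq:automorphism}
		\sum_i\chi(r_i)=\chi(x)\chi(y)\chi(z),\qquad\prod_i\chi(r_i)=F_4(\chi(x),\chi(y),\chi(z)).
	\end{equation}

	Step 1: reduction modulo $\tau$. Over $\ZZ_{(2)}$, suppose that $\chi=t+ct^n+O(t^{n+2})$ with $n\ge3$ odd. Subtracting $xyz$ from the first identity and taking terms of total degree $n$ gives $cS_n=0$. Since $S_n\ne0$, we get $c=0$. Hence $\chi\equiv t\bmod\tau$. As $\tau W_{(2)}\cong\FF_2$, we can write
	\[
		\chi(t)=t(1+\tau\delta(t)),\qquad\delta\in t\FF_2\ps t.
	\]

	Step 2: the trace of $\delta$. Put $\Tr(\delta):=\sum_i\delta(r_i)\in\FF_2\ps{x,y,z}$. We have $\chi(t)^2=t^2$, and $F_4$ is a polynomial in $x^2,y^2,z^2$. The second identity in \eqref{eq:automorphism} thus reads $F_4\cdot(1+\tau\Tr(\delta))=F_4$. Since $F_4$ is nonzero modulo $2$, it follows that $\Tr(\delta)=0$.

	Step 3: injectivity of $\Tr$ on $t\FF_2\ps t$. Modulo $2$, Newton's formula gives
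	\[
		\sum_{n\ge1}\Tr(t^n)s^n=\frac{F_1s+F_3s^3}{F_s}=\frac{xyz\,s\,\bigl(1+\sigma(x^2)s^2\bigr)}{F_s}.
	\]
	As $F_s(x,0,0)=1+x^4s^4$, the coefficient of $yz$ on the right is $xs/(1+x^2s^2)$. Therefore the coefficient of $yz$ in $\Tr(\delta)$ is the odd part of $\delta(x)$. If $\Tr(\delta)=0$, then $\delta=\delta_1^2$ for some $\delta_1\in t\FF_2\ps t$, and $\Tr(\delta_1)^2=\Tr(\delta)=0$. By iteration $\delta$ is a $2^n$-th power for every $n$, so $\delta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:walter}}
\begin{proof}
	Let $f(t)=t+at^5+ct^7$ with $|a|=8$ and $|c|=12$. The underlying FTL $F_t=f_*F_t^\beta$ of $f_*\sS_\beta$ defines a map $\vartheta:\W\to\ZZ[\beta,a,c]$.

	We first bound the image of the decomposables. Set $\beta=0$. By the expansion in \cite[\S5.2]{Hua}, the coefficients of $a$ in $F_1,\ldots,F_4$ are
	\begin{gather*}
		S_5,\qquad4\sigma(x^6)-S_6,\qquad8\sigma(x^5yz)+S_7-2\sigma(x^2)S_5,\\
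		\bigl(\sigma(x^4)-2\sigma(x^2y^2)\bigr)S_4-4\bigl(\sigma(x^8)-\sigma(x^6y^2)\bigr).
	\end{gather*}
	All of them are divisible by $4$. Hence $\vartheta(\W_8)\subset\ZZ\beta^2+4\ZZ a$. Also $\vartheta(\W_4)\subset\ZZ\beta$, and $\vartheta$ vanishes in degrees $2$, $6$ and $10$. So the decomposables of degree $12$ map into $\ZZ\beta^3+4\ZZ\beta a$.

	Let $N_n$ be the $n$-th power sum of the roots of $F_t^\beta$. Modulo $(a,c)^2$, which lies in degrees at least $16$,
	\[
		F_1\equiv\beta xyz\bigl(1-a\sigma(x^4)-c\sigma(x^6)\bigr)+aN_5+cN_7.
	\]
	We have $N_7\equiv S_7\bmod\beta$. Modulo $\beta^2$, Newton's formula gives
	\[
		N_5\equiv5F_1^\beta(F_2^\beta)^2-5F_2^\beta F_3^\beta-5F_1^\beta F_4^\beta
		\equiv S_5+\beta xyz\bigl(25\sigma(x^4)+110\sigma(x^2y^2)\bigr).
	\]
	Taking terms of total degree $7$ in $x,y,z$, we find
	\[
		[F_1]_{x^5yz}=24\beta a-168c,\qquad[F_1]_{x^3y^3z}=110\beta a-560c.
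	\]
	The element in the theorem therefore maps to $90\beta a$. Since $4\nmid90$, it is nonzero in $Q_{12}\W$.

	By Theorem~\ref{thm:huang}(2), $Q_{12}\W\otimes\QQ$ has dimension one. The coefficient of $c$ in $\vartheta(-)$ is a nonzero linear form on this space, and it vanishes on our element. Hence the class of this element is torsion. The indecomposables of a polynomial ring over $\ZZ$ are torsion-free, so $\W$ is not polynomial.
\end{proof}

\end{document}
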